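\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Spinc}{\operatorname{Spin}^c}

\title{Small fillings of lens spaces from two torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By attaching two handles to $S^1\times B^3$ along torus knots, we give a short proof of Ballinger's theorem that the lens spaces in a two-parameter family bound simply connected, positive definite four-manifolds with $b_2=1$ that are not knot traces. The proof uses no plumbings, lattice embeddings, or changemaker vectors. The obstruction comes down to the fact that coins of values $a>1$ and $b>a+1$ can pay the amount $a$, but neither $a-1$ nor $a+1$.
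\end{abstract}

\maketitle

\section{Introduction}

The trace of $p$-surgery on a knot in $S^3$, for $p>0$, is a simply connected, positive definite four-manifold with $b_2=1$. Its boundary is sometimes a lens space $L(p,q)$, by which we mean $-p/q$ surgery on the unknot. Since lens spaces are such special three-manifolds, it is natural to ask for a converse.

\begin{question}\label{motivating}
If a smooth, simply connected four-manifold has $b_2=1$ and lens space boundary, must it be a knot trace?
\end{question}

Greene \cite{greene2013lens} determined which lens spaces bound traces, and raised the corresponding problem for simply connected manifolds with $b_2=1$. Tange \cite{tange} showed that the two problems have different answers, by combining Greene's list with surgeries in homology spheres that bound contractible manifolds. Ballinger \cite{ballinger} found an explicit two-parameter family of negative answers to Question~\ref{motivating}, and Jo, Park and Park \cite{jpp} later obtained another family from singular rational surfaces.

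Ballinger's manifolds are complements of chains of $n-1$ spheres in $\#^n\C P^2$. He builds the chains from paths in the Farey graph, finds their boundaries by evaluating continued fractions, and computes their orthogonal complements in $\Z^n$. He then appeals to an extension of Greene's changemaker theorem \cite{greene2015space}. That theorem, which is also the obstruction used in \cite{jpp}, combines the surgery formula for the Heegaard Floer $d$ invariant, the sharpness of linear plumbings, and an analysis of characteristic vectors.

This note gives a more direct proof of Ballinger's result \cite[Theorem~1.1]{ballinger}:

\begin{theorem}\label{main}
Let $1<k<n$ with $\gcd(2k-1,2n-1)=1$, and put
\begin{align*}
p&=16n^2k-16nk^2-12n^2+4k^2+8n-2,\\
q&=16nk-16k^2-12n+4k+5.
\end{align*}
Then $L(p,q)$ bounds a smooth, compact, simply connected, positive definite four-manifold with $b_2=1$ that is not the trace of an integral surgery on any knot in $S^3$. Infinitely many lens spaces arise in this way.
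\end{theorem}

Our manifold has one $1$-handle and two $2$-handles for all $k$ and $n$, and its boundary is computed by two Dehn twists. To show that it is not a trace we still use the $d$ invariant, but only through its two basic formulas, those for knot surgeries and for lens spaces.

\section{The central handlebody}

Put $a=2k-1$, $b=2n-1$ and $m=b-a$. Thus $3\le a<b$ are odd and coprime, $m\ge2$ is even, and
$$p=2abm-a^2-b^2,\qquad q=4am-2a-2b+1.$$
In particular $p\equiv2\pmod 4$, $p$ is coprime to $ab$, and
\begin{equation}\label{size}
p=2ab(m-1)-m^2\ge m(ab-m)>2(a-1)b\ge(a+1)b.
\end{equation}

Let $A\cup B$ be a positive Hopf link. Its complement is a union of parallel tori, and we say that a curve on one of them has type $(x,y)$ if it links $A$ $x$ times and $B$ $y$ times. If a curve of type $(x,y)$ lies nearer to $B$ than one of type $(x',y')$, their linking number is $xy'$, as one sees by pushing them onto $B$ and $A$.

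Choose torus knots $\gamma_a$ and $\gamma_b$ of types $(a,2)$ and $(b,2)$, with $\gamma_a$ nearer to $B$. Let $X$ be the four-manifold whose Kirby diagram has $A$ as a dotted circle, and $2$-handles along $\gamma_a$ and $\gamma_b$ with framings $2a-1$ and $2b-1$. Each framing is one less than the framing induced by the torus, so this is a horizontal decomposition in the sense of Lisca and Parma \cite{liscaparma}. Similar diagrams describe Stein fillings in \cite{etnyreroy}. The two knots take the place of the two smoothed intersection points in \cite{ballinger}.

\begin{prop}\label{handlebody}
$X$ is simply connected, $H_2(X)$ is generated by a class $\sigma$ of square $p$, and $Y=\partial X$ is $L(p,q)$.

Let $\mu\in H_1(Y)\cong\Z/p$ be the generator that bounds the class in $H_2(X,Y)$ dual to $\sigma$. Then the cores $c,c'$ of a genus one Heegaard splitting of $Y$, suitably oriented, satisfy
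$$a[c]=b\mu,\qquad b[c']=a\mu.$$
\end{prop}

\begin{proof}
We have $\pi_1(X)=\langle g\mid g^a,g^b\rangle=1$. The group $H_2(X)$ is generated by the combination $\sigma=b\gamma_a-a\gamma_b$ of the $2$-handles. Since $\operatorname{lk}(\gamma_a,\gamma_b)=2a$,
$$\sigma\cdot\sigma=b^2(2a-1)-4a^2b+a^2(2b-1)=p.$$

Because of the choice of framing, surgery on $\gamma_a$ amounts to cutting along its torus and regluing by a Dehn twist \cite{lickorish}, and it makes the meridian $\mu_a$ of $\gamma_a$ homologous to a copy of $\gamma_a$ on a nearby torus. A curve of type $(x,y)$ links $\gamma_a$ $2x$ times if it lies on the side of $B$, and $ay$ times if it lies on the side of $A$. So the twist, read from $B$ towards $A$, is
$$(x,y)\mapsto(x,y)+(2x-ay)(a,2).$$
The same holds for $\gamma_b$, with $b$ in place of $a$. The two twists act on the meridian of $B$ by
$$(0,1)\mapsto(-a^2,1-2a)\mapsto(-a^2,1-2a)+(2am-b)(b,2)=(p,q).$$
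Hence $Y$ is given by $0$-surgery on $A$ and $q/p$-surgery on $B$. A slam dunk \cite[Section~5.3]{gs} turns this into $-p/q$ surgery on $A$.

The cores of the resulting splitting are $c=B$ and the core $c'$ of the surgery on $A$. The meridians $\mu_a$ and $\mu_b$ bound the cocores of the $2$-handles, which meet $\sigma$ algebraically $b$ and $-a$ times, so $\mu_a=b\mu$ and $\mu_b=-a\mu$. On the other hand, pushing a copy of $\gamma_a$ onto $c$ and a copy of $\gamma_b$ onto $c'$ gives $\mu_a=a[c]$ and $\mu_b=\pm b[c']$.
\end{proof}

\section{Paying with two coins: fillings that are not traces}

We use two known facts about the $d$ invariant. The first is the surgery formula of Ni and Wu \cite[Proposition~1.6 and Section~2.2]{niwu}. We state it as in Levine and Lidman \cite[Section~2]{levinelidman}, who used it to obstruct spines.

\begin{prop}\label{surgery}
For every knot $K\subset S^3$ there are integers $V_0\ge V_1\ge\cdots$ with the following property. If $p>0$, $0\le i\le p$, and $\s$ is the restriction of a $\Spinc$ structure on the trace of $p$-surgery whose first Chern class evaluates to $2i-p$ on a generator of $H_2$, then
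$$d(S^3_p(K),\s)=\frac{(2i-p)^2}{4p}-\frac14-2V_{\min(i,p-i)}.$$
\end{prop}

The second is contained in \cite[Corollary~5.2]{leelipshitz}, and is also the simplest case of the genus bound in \cite{niwugenus}. We recall the proof.

\begin{prop}\label{core}
If $c$ is the core of a Heegaard solid torus in a lens space $Y$, then $|d(Y,\s+\operatorname{PD}[c])-d(Y,\s)|<1$ for every $\s\in\Spinc(Y)$.
\end{prop}

\begin{proof}
Write $Y$ as $p/r$ surgery on the unknot, $0<r<p$, with the standard genus one diagram in which the curve $\alpha$ bounds a disk in the given solid torus. Label the $\Spinc$ structures by the $p$ intersection points, in cyclic order along $\alpha$. The points $i$ and $i+r$ are consecutive along the other curve, so their $\Spinc$ structures differ by $\pm\operatorname{PD}[c]$. By \cite[Proposition~4.8]{os}, for $0\le i<p+r$ the number $d(Y,i)-(2i+1-p-r)^2/(4pr)$ depends only on $i$ modulo $r$. Hence $d(Y,i+r)-d(Y,i)=(2i+1-p)/p$ for $0\le i<p$.
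\end{proof}

Return now to the manifold $X$ of Proposition~\ref{handlebody}, and suppose that it is the trace of a surgery on a knot $K$. After mirroring $K$ if necessary, the orientations agree and the framing is $p$. Since $p$ is even, for each $x\in\Z$ there is a unique $\Spinc$ structure on $X$ with $\langle c_1,\sigma\rangle=2x$. Its restriction to $Y$ is $\s_x=\s_0+x\operatorname{PD}(\mu)$. Define $f(x)$ by
$$d(Y,\s_x)=\frac{x^2}{p}-\frac14-2f(x).$$
Proposition~\ref{surgery} says that $f(x)=V_{p/2-|x|}$ for $|x|\le p/2$, so
\begin{equation}\label{monotone}
f(x)\le f(y)\quad\text{whenever }|x|\le|y|\le p/2.
\end{equation}
Also $f(x+p)=f(x)+x+p/2$, so all values of $f$ are integers. Proposition~\ref{core} therefore shows that, if $(y-x)\mu$ is the class of a core, then $f(y)-f(x)$ is the integer nearest to $(y^2-x^2)/(2p)$:
\begin{equation}\label{round}
f(y)-f(x)=\left\lfloor\frac{y^2-x^2+p}{2p}\right\rfloor.
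\end{equation}
We apply this once for each core.

\begin{lemma}\label{coins}
For $1\le j\le a+1$, the difference $f(j+m)-f(j-m)$ is the number of ways to write $j$ as a nonnegative integer combination of $a$ and $b$.
\end{lemma}

\begin{proof}
Write $[c]=h\mu$ and $[c']=h'\mu$. By Proposition~\ref{handlebody},
$$ah=b+vp,\qquad bh'=a+up$$
for some integers $u,v$. Since $ab$ is invertible modulo $p$ and $a^2+b^2=2abm-p$, this gives $hh'\equiv1$ and $h+h'\equiv2m\pmod p$. Choose the representatives so that $h+h'=2m$. Expanding $ab(h+h')$ then gives $au+bv=1$. Moreover $h$ is odd and $4$ divides $2m$, so $hh'\equiv-h^2\equiv-1\pmod4$. Thus $hh'-1$ is an odd multiple of $p$.

Go from $j-m$ to $j+m$ by a step of $h$ followed by a step of $h'$. The square changes by $2jh-hh'$ in the first step and by $2jh'+hh'$ in the second. When we add the two instances of \eqref{round}, the integer $(hh'-1-p)/(2p)$ cancels, leaving
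$$f(j+m)-f(j-m)=\left\lfloor\frac{2jh-1}{2p}\right\rfloor+\left\lfloor\frac{2jh'+1}{2p}\right\rfloor+1.$$
Now
$$\frac{2jh-1}{2p}=\frac1a\left(jv+\frac{2jb-a}{2p}\right),\qquad
\frac{2jh'+1}{2p}=\frac1b\left(ju+\frac{2ja+b}{2p}\right).$$
Both $2jb-a$ and $2ja+b$ lie strictly between $0$ and $2(a+1)b$, which is less than $2p$ by \eqref{size}. They therefore do not affect the floors, and
$$f(j+m)-f(j-m)=\lfloor jv/a\rfloor+\lfloor ju/b\rfloor+1.$$
This is the classical count for two coins. Indeed, it is the number of integers $t$ with $-ju/b\le t\le jv/a$, and the integer combinations equal to $j$ are exactly the sums $(ju+bt)a+(jv-at)b$ with $t\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{handlebody}, it remains to contradict the assumption that $X$ is a trace. Since $a\ge3$ and $b\ge a+2$, the number $a$ is a nonnegative combination of $a$ and $b$ in exactly one way, while $a-1$ and $a+1$ are not such combinations at all. With $s=a-m$, Lemma~\ref{coins} gives
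$$f(b-1)=f(s-1),\qquad f(b)=f(s)+1,\qquad f(b+1)=f(s+1).$$
We have $|s|+1\le b-1$, and $b+1\le p/2$ by \eqref{size}. So \eqref{monotone} yields
$$f(b)\le f(b+1)=f(s+1)\le f(b-1)=f(s-1).$$
As $s$ is odd, one of $s\pm1$ is closer to zero than $s$ is. Hence $f(b)\le f(s)$, which is a contradiction.

Finally, taking $k=2$ and any $n\ge3$ with $3\nmid 2n-1$ gives arbitrarily large $p$, and so infinitely many lens spaces.
\end{proof}

In the smallest example, $L(26,9)$, we have $a=3$ and $b=5$, and the three equations are $f(4)=f(0)$, $f(5)=f(1)+1$ and $f(6)=f(2)$. No nondecreasing function satisfies all three.

The proof shows slightly more than was claimed. If $\sigma$ were represented by a piecewise linear embedded sphere, a neighborhood of that sphere would be a knot trace with a homology cobordism as its complement, and the formula of Proposition~\ref{surgery} would still hold for $Y$; see \cite[Section~2]{levinelidman}. So no such sphere exists, even though $X$ is homotopy equivalent to $S^2$.

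Like Theorem~\ref{main} itself, these are statements about the four-manifold $X$. We have not addressed the further remark in \cite{ballinger} that these lens spaces are missing from Greene's list, or the separate theorem there on spheres of large square.

\end{document}
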